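\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\eqdef}{\doteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\left\Vert #1\right\Vert_{\mathsf{TV}}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\atmix}{t^{\sharp}_{\mathsf{mix}}}
\newcommand{\hpi}{\widehat{\pi}}
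\newcommand{\hbeta}{\widehat{\beta}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\err}{err}

\title{Minimax Estimation of the Average-Mixing Time\\ without Worst-Case Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known guarantees for estimating the average-mixing time of a Markov chain from one trajectory involve either the worst-case mixing time or the inverse fourth power of the accuracy. We remove both, for every ergodic chain on a countable space. On $d$ states, at a fixed proximity to stationarity, we show that the minimax trajectory length is of order $T\eps^{-2}d^2/\log(1+d^2/\log(1/\delta))$, where $\eps$ is the accuracy, $1-\delta$ is the confidence and $T$ bounds average mixing only. We also determine how far average mixing must be controlled for estimation to be possible.
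\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be an ergodic transition operator on a countable space $\calX$, with stationary distribution $\pi$. Its average-mixing time \citep{munch} is
\[
\atmix(\xi)\eqdef\min\{t\in\bbN:\beta(t)\le\xi\},\qquad
\beta(t)\eqdef\sum_{x\in\calX}\pi(x)\tv{P^t(x,\cdot)-\pi}.
\]
Slow states of small stationary mass hardly affect $\atmix$, although they can make the worst-case mixing time $\tmix$ huge or infinite. \citet{wa} studied how long a stationary trajectory $X_1,\dots,X_n$ must be for an estimator $\widehat t$ to satisfy
\begin{equation}\label{eq:goal}
\bbP\Big(\atmix(\xi(1+\eps))\le\widehat t\le\atmix(\xi(1-\eps))\Big)\ge1-\delta .
\end{equation}
Write $\eta\eqdef\xi\eps$. Their main theorem gives two sufficient lengths, which up to logarithmic factors are
\begin{equation}\label{eq:wa}
\frac{\tmix\,\calJ_\infty}{\eta^2}
\qquad\text{and}\qquad
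\frac{\atmix(\gamma')}{\eta^4}\inf_{p\ge1}\{1+\mathcal B_p\calJ_p\}.
\end{equation}
Here $\gamma'$ is of order at most $\eta^2\delta$, $\mathcal B_p=\sum_t\beta(t)^{1/p}$, and $\calJ_p\ge\calJ_\infty$ are entropic terms, with $\calJ_\infty\le|\calX|^2$.

The first bound brings back the quantity that the average-mixing time was meant to avoid. The second loses a factor $\eta^{-2}$ and pays for mixing twice, through $\atmix(\gamma')$ and through $\mathcal B_p$. Both are infinite when $\pi$ has a heavy tail. We show that none of these losses is needed, and we find the minimax rate on finite spaces.

\subsection{Related work}

\subsubsection{Estimation of mixing parameters}
Estimating the relaxation time from one trajectory has a cost inversely proportional to the smallest stationary probability \citep{hsu,wk}. Estimators of $\beta$-mixing coefficients were analyzed by \citet{mcdonald}, \citet{kl} and \citet{gk}. For problem \eqref{eq:goal}, the best upper bounds that we know of are \eqref{eq:wa}, and the best lower bounds are those of \citet{je}. They prove that a length of order $\tmix\eta^{-2}\log(1/\delta)$ is necessary, using a number of states exponential in $\tmix$. On $d$ states, for $\xi=1/20$ and $\eps=O(1/\log d)$, they prove a lower bound of order
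\begin{equation}\label{eq:je}
\frac{\tmix}{\eps^2}\max\Big\{\frac{d^2}{\log d},\ \log\frac1\delta\Big\}.
\end{equation}
They ask whether the factor $\eta^{-4}$ in \eqref{eq:wa} is loose, and leave open the merging of their two lower bounds.

\subsubsection{Non-smooth functionals and robust means}
With independent data, an $\ell_1$ distance can be estimated from logarithmically fewer samples than the distribution itself \citep{vv,jhw}. Estimators of this kind that are insensitive to any one observation were given by \citet{ho} and \citet{hs}. The corresponding lower bounds use priors with matching moments \citep{lns,cl,wy,cjkl}. \citet{han} carried this approach to the entropy rate of a chain, through the representation of a trajectory by independent stacks \citep{billingsley}. We use these ideas, together with the median-of-means argument of \citet{lm}.

\subsection{Main contributions}

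\subsubsection{An upper bound for every ergodic chain}
Put $t_+\eqdef\atmix(\xi(1-\eps))$. Theorem~\ref{thm:main} implies that \eqref{eq:goal} is achievable as soon as
\begin{equation}\label{eq:simple}
n\ge\frac{C}{\eta^2}\,\atmix\big(c\min\{\eta,\delta\}\big)\Big(J+D+\log\frac{t_+}{\delta}\Big),
\end{equation}
where $C,c$ are universal, and $J,D\le\calJ_\infty$ are trimmed entropic terms that are always finite. No assumption is made on the rate of mixing or on the tail of $\pi$, and the estimator knows only $\xi,\eps,\delta$. This answers the question of Judd and Esposito. The full statement improves both bounds in \eqref{eq:wa}.

\subsubsection{The minimax sample complexity}
Consider the chains on $d$ states that satisfy $\beta(jT)\le\max\{2^{-j},\gamma\}$ for all $j\ge1$. They include the chains with $\tmix\le T$ and those with $\atmix(\gamma)\le T$. When $\gamma\le c\min\{\eta,\delta\}$, the minimax trajectory length is
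\[
\frac{T}{\xi^2\eps^2}\cdot\frac{d^2}{\log\big(1+d^2/\log(1/\delta)\big)}
\]
up to a fixed power of $\log(2/\xi)$, in the range given in Corollary~\ref{cor:minimax}. For fixed $\xi$, the joint dependence on $d,T,\eps,\delta$ is thus determined up to constants. When $\gamma\ge120\min\{\eta,\delta\}$, no finite length suffices, even on three states (Proposition~\ref{prop:three}).

\subsection{Notation and setting}
Chains are irreducible, aperiodic, positive recurrent and started from $\pi$. The sequence $\beta$ is then non-increasing and tends to zero. We let $\tmix\le\infty$ be the first $t\ge1$ with $\sup_x\tv{P^t(x,\cdot)-\pi}\le1/4$. This supremum is at most $2^{-j}$ at time $j\tmix$ \citep[Section~4.5]{lp}. Throughout, $\xi\in(0,1)$, $\eps,\delta\in(0,1/2]$, and estimators may be randomized. The letters $C,c$ denote positive universal constants that may change from line to line. Constants with a subscript are fixed.

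For a level $\gamma\in(0,1)$, define the time scale
\[
\tau(\gamma)\eqdef\min\{T\in\bbN:\ \beta(jT)\le2^{-j}\vee\gamma\ \text{ for all }j\in\bbN\}\ \le\ \atmix(\gamma)\wedge\tmix .
\]
For a finite measure $v$ on a countable set and $u>0$, the trimmed half-norm is
\[
\calH_u(v)\eqdef\inf\Big\{\Big(\sum_{a\in A}\sqrt{v(a)}\Big)^2:\ A\text{ finite},\ v(A^c)\le u\Big\}.
\]
It is finite and at most $\Vert v\Vert_{1/2}\eqdef(\sum_a\sqrt{v(a)})^2$. A similar quantity appears in \citet{cjkl}. Let $Q^{(s)}(x,y)\eqdef\pi(x)P^s(x,y)$ and $v^{(s)}\eqdef Q^{(s)}\wedge(\pi\otimes\pi)$, so that
\begin{equation}\label{eq:overlap}
\beta(s)=1-\sum_{x,y}v^{(s)}(x,y).
\end{equation}
The entropic term in \eqref{eq:wa} is $\calJ_\infty=\max_{s\le t_+}\Vert Q^{(s)}\Vert_{1/2}$. Finally, let
\[
\Psi(a,b)\eqdef\frac{a}{\log(1+a/b)},\qquad\Psi(0,b)\eqdef b .
\]
This is the logarithmic mean of $b$ and $a+b$. It is increasing in both arguments, homogeneous of degree one, and satisfies $\sqrt{b(a+b)}\le\Psi(a,b)\le a+b$.

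\subsection{Outline}
Section~\ref{sec:estimation} estimates $\pi$, then the coefficients $\beta(s)$, then the average-mixing time. Section~\ref{sec:scales} treats infinite, finite and three-point spaces, and contains the lower bounds. The longer proofs are in the appendix.

\section{Estimation from a single trajectory}\label{sec:estimation}

Let $\theta\in(0,1)$ be the universal constant of Lemma~\ref{lem:decouple}. We fix a small universal $c_1$, then a much smaller universal $c_0$, and set
\[
\alpha\eqdef c_1\eta,\qquad\gamma_0\eqdef c_0(\eta\wedge\delta),\qquad
K\eqdef100+\Big\lfloor\frac{\log(1/\delta)}{\log(1/\theta)}\Big\rfloor .
\]
We take $c_0\le\theta^{100}$, so that $\gamma_0\le\theta^K$. The bounds involve $\tau\eqdef\tau(\gamma_0)$ and
\begin{gather*}
D\eqdef\calH_{c_0\eta}(\pi),\qquad J^{(s)}\eqdef\calH_{2c_0\eta}(v^{(s)}),\qquad J\eqdef\max_{s\le t_+}J^{(s)},\\
\calV\eqdef\min\big\{\atmix(\gamma_0)D,\ \tmix D,\ \tau|\calX|\big\}.
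\end{gather*}

\subsection{Estimation of the stationary distribution}
A rare slow region can hold the chain long enough to spoil the empirical measure, so we take a majority over blocks. Cut a sequence $Y_1,\dots,Y_N$ into $2K$ consecutive blocks of length $\lfloor N/2K\rfloor$, and let $\mu_1,\dots,\mu_K$ be the empirical measures of the odd blocks. We say that the sequence \emph{$\alpha$-fits} a distribution $\nu$ if, for every finite $B\subset\calX$, more than $K/2$ indices $i$ satisfy $|\mu_i(B)-\nu(B)|\le\alpha$.

\begin{lemma}\label{lem:fit}
Let $S,N\in\bbN$ satisfy $NS\ge C\eta^{-2}\big(S(D+K)+\calV+\tau K\big)$. With probability at least $1-2e^{-K/20}$, the skipped trajectory $X_1,X_{1+S},\dots,X_{1+(N-1)S}$ $\alpha$-fits $\pi$.
\end{lemma}

A sequence that $\alpha$-fits $\pi$ visits every finite set $B$ at least $\frac N8(\pi(B)-\alpha)$ times. Integrating over level sets gives
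\begin{equation}\label{eq:cover}
\sum_{i=1}^Nf(Y_i)\ge\frac N8\big(\pi(f)-\alpha\big)\qquad\text{for all finitely supported }f:\calX\to[0,1].
\end{equation}

From now on we work with a trajectory of length $4n_0$, and we put $\calF\eqdef\sigma(X_1,\dots,X_{2n_0+1})$. Enumerate the finitely supported distributions with rational entries. Let $\hpi$ be the first one that $X_1,\dots,X_{n_0}$ $2\alpha$-fits, or an arbitrary one if there is none. If $X_1,\dots,X_{n_0}$ $\alpha$-fits $\pi$, then such a distribution exists, and $\tv{\hpi-\pi}\le3\alpha$ because two majorities intersect.

\subsection{Estimation of \texorpdfstring{$\beta$}{beta}-mixing coefficients}
By \eqref{eq:overlap}, we have to estimate a sum of minima. The next lemma trades bias for sensitivity to one observation. It is a tunable form of constructions in \citet{ho} and \citet{hs}, and we give a short direct proof.

\begin{lemma}\label{lem:poisson}
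For $a\ge0$ and $k\ge1$ there is a function $g_{a,k}$ on $\{0,1,\dots\}$, with $g_{a,k}(0)=0$ and $|g_{a,k}(j+1)-g_{a,k}(j)|\le e^{k/2}$, such that for all $\lambda\ge0$ and $N\sim\Poi(\lambda)$,
\[
\big|\bbE g_{a,k}(N)-\lambda\wedge a\big|\le C\min\Big\{\lambda\wedge a,\ \sqrt{(\lambda\wedge a)/k}\Big\}.
\]
\end{lemma}

Fix a lag $s\le n_0$ and a confidence parameter $L\ge1$. Let $S_s\eqdef2^{\lceil\log_2s\rceil}$, and let $N_x^{(s)}$ count the visits to $x$ at the times $2n_0+1+iS_s$ with $0\le iS_s<n_0$. Let $m$ be the largest power of two such that
\begin{equation}\label{eq:admissible}
\hpi\big\{x:N_x^{(s)}<2m\hpi(x)\big\}\le8\alpha,
\end{equation}
with $m=1$ if there is none. Put
\[
\widehat D\eqdef\calH_{19\alpha}(\hpi),\qquad k\eqdef1\vee\frac12\log\frac{\alpha^2m}{\widehat D+L}.
\]
Draw independent $M_x\sim\Poi(m\hpi(x))$. If $M_x\le N_x^{(s)}$, let $Z_{xy}$ be the number of the first $M_x$ counted visits to $x$ that are followed, $s$ steps later, by $y$. Let $O_x$ be the point of $[0,\hpi(x)]$ nearest to $\frac1m\sum_yg_{m\hpi(x)\hpi(y),k}(Z_{xy})$. The estimator is
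\[
\hbeta_L(s)\eqdef1-\sum_{x:\,M_x\le N_x^{(s)}}O_x .
\]

\begin{theorem}[PAC bound]\label{thm:beta}
Let $S$ be a power of two with $n_0\ge C\eta^{-2}\big(S(D+K)+\calV+\tau K\big)$. There is an event $\calE$ of probability at least $1-4e^{-K/20}$ with the following property. For all $s\le S$ and $L\ge1$ such that $n_0\ge C\eta^{-2}S\,\Psi(J^{(s)},D+L)$,
\[
\bbP\Big(\calE\cap\big\{|\hbeta_L(s)-\beta(s)|>\eta/4\big\}\ \Big|\ \calF\Big)\le e^{-L}.
\]
\end{theorem}

Mixing enters only through $\calE$, and this event is shared by all lags. A union bound over lags therefore does not force us to lower the level $\gamma_0$.

\subsection{Estimation of the average-mixing time}

\begin{theorem}\label{thm:main}
There is an estimator, depending only on $\xi,\eps,\delta$, that satisfies \eqref{eq:goal} for every ergodic chain on $\calX$ whenever
\[
n\ge\frac{C}{\eta^2}\left[t_+\,\Psi\Big(J,\ D+\log\frac{t_+}\delta\Big)+\calV+\tau\log\frac1\delta\right].
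\]
\end{theorem}

\begin{proof}
Let $r\eqdef\lceil20\log(1/\theta)\rceil$, $R\eqdef2r+1$ and $n_0\eqdef\lfloor n/8R\rfloor$.

\emph{One run.} From a trajectory of length $4n_0$, return the first $s\le n_0$ with $\hbeta_{K+2\log s}(s)\le\xi$, or $n_0$ if there is none. Apply Theorem~\ref{thm:beta} with $t_+\le S<2t_+$. Except with probability $4e^{-K/20}+\sum_se^{-K}s^{-2}$, all the estimates at lags $s\le t_+$ have error at most $\eta/4$. The output $s$ then satisfies $s\le t_+$ and $\beta(s)\le\xi+\eta$. So one run misses the target interval with probability at most $p\eqdef20e^{-K/20}$.

\emph{Amplification.} Cut the trajectory into $2R$ stretches of length $4n_0$, do one run on each odd stretch, and return the median. The hypothesis on $n$ and the definition of $\tau$ give $\beta(4n_0)\le c_0\delta$. By Berbee's lemma (recalled in Appendix~\ref{sec:proofs}), the $R$ stretches agree with independent ones except with probability $Rc_0\delta\le\delta/2$. The choice of $K$ gives $4p\le\delta^{1/r}$. Hence the median of independent runs fails with probability at most $2^Rp^{r+1}=\frac12(4p)^{r+1}\le\delta/2$.
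\end{proof}

\subsubsection*{Comparison with prior results}
We have $J\le\calJ_\infty$, $D\le\Vert\pi\Vert_{1/2}\le\calJ_\infty$, $\tau\le\tmix$ and $t_+\le\tmix\lceil\log_2(2/\xi)\rceil$. So, up to a constant, Theorem~\ref{thm:main} never requires more than the uniformly ergodic bound of \citet[Theorem~3.5.2]{wa}, logarithms included. The term $J$ is now multiplied by $t_+$ in place of $\tmix$, and is divided by a logarithm.

Since also $t_+\vee\tau\le\atmix(\gamma_0)$, the theorem implies \eqref{eq:simple}. Compared with \citet[Theorem~3.5.1]{wa}, this replaces $\eta^{-4}$ by $\eta^{-2}$, removes $\mathcal B_p$, makes the confidence term additive, and raises the mixing level from $\gamma'$ to $c_0(\eta\wedge\delta)$.

\section{Implications at various scales of state space}\label{sec:scales}

\subsection{Infinite spaces}
Since $v^{(s)}\le\pi\otimes\pi$, product sets in the definition of $\calH$ give $J^{(s)}\le D^2$ for every $s$. Thus the stationary distribution alone controls the entropic terms. The drift and graph growth conditions used by \citet[Section~4]{wa} to bound $\calJ_p$ can be dropped.

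\begin{example}
The Chebyshev-type birth and death chain of \citet[Example~2.1]{wa} has $\pi(x)\asymp x^{-2}$, and they show that $\atmix(u)=\widetilde O(u^{-2})$, where $\widetilde O$ hides logarithmic factors. Here $\Vert\pi\Vert_{1/2}=\infty$, so both bounds in \eqref{eq:wa} are infinite. But $D=O(\log^2(1/\eta))$, and Theorem~\ref{thm:main} shows that $n=\widetilde O\big(\eta^{-2}(\eta\wedge\delta)^{-2}\big)$ suffices.
\end{example}

\subsection{Finite spaces}
On a finite space the term $\log t_+$ can be removed as well. Bisection over all lags would still cost $\log\log t_+$. We bisect over a data-dependent list of lags whose size is bounded in terms of $d$ and $\delta$.

\begin{theorem}[Upper bound]\label{thm:finite}
Let $|\calX|=d\ge2$. There is an estimator, depending only on $d,\xi,\eps,\delta$, that satisfies \eqref{eq:goal} for every ergodic chain whenever
\[
n\ge\frac C{\eta^2}\left[t_+\,\Psi\Big(d^2,\log\frac1\delta\Big)+\tau\Big(d+\log\frac1\delta\Big)\right].
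\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\xi,\eps\le1/2$, $\eta\le c$, $\delta\le1/8$ and $d,T\ge C\log(2/\xi)$. If an estimator satisfies \eqref{eq:goal} for every ergodic chain on $d$ states with $\tmix\le T$, then
\[
n\ge\frac{c}{\log^{C}(2/\xi)}\cdot\frac T{\eta^2}\,\Psi\Big(d^2,\log\frac1\delta\Big).
\]
\end{theorem}

Let $n^\star(d,T,\gamma)$ be the least $n$ for which some estimator satisfies \eqref{eq:goal} for all ergodic chains on $d$ states with $\tau(\gamma)\le T$.

\begin{corollary}[Minimax rate]\label{cor:minimax}
Under the conditions of Theorem~\ref{thm:lower}, for every $0<\gamma\le c_0(\eta\wedge\delta)$,
\[
\frac{c}{\log^C(2/\xi)}\ \le\ \frac{n^\star(d,T,\gamma)}{T\eta^{-2}\,\Psi\big(d^2,\log(1/\delta)\big)}\ \le\ C\log(2/\xi).
\]
The same bounds hold for the class of chains with $\tmix\le T$.
\end{corollary}

\begin{proof}
If $\tau(\gamma)\le T$, then $\tau\le T$ and $t_+\le T\lceil\log_2(2/\xi)\rceil$, so Theorem~\ref{thm:finite} gives the upper bound. The lower bound follows from Theorem~\ref{thm:lower} and $\tau(\gamma)\le\tmix$.
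\end{proof}

\subsubsection*{Comparison with related work}
Even for the class $\tmix\le T$, both the known upper bound and the known lower bound change. For fixed $\xi,\eps,\delta$, the bound $O(T(d^2+\log T))$ of \citet[Corollary~4.1]{wa} becomes $O(Td^2/\log d)$. The bound \eqref{eq:je} is too small by a factor of order $\log d/\log\log d$ when $\log(1/\delta)=d^2/\log d$. Theorem~\ref{thm:lower} also lifts the restriction $\eps=O(1/\log d)$, and obtains the factors $T$, $\xi^{-2}$ and $d^2$ in one bound. Its checkerboard pattern and rare updates are similar to those of \citet{je}. We add a counter, which keeps $\beta$ sensitive to the pattern when $\xi$ is small.

\subsection{The three-point space}
The level $\eta\wedge\delta$ in Corollary~\ref{cor:minimax} is optimal up to a constant.

\begin{proposition}\label{prop:three}
Let $\xi\le1/4$, $\eps\le1/2$, $\delta\le1/8$ and $120(\eta\wedge\delta)\le\gamma<1$. Then $n^\star(3,7,\gamma)=\infty$.
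\end{proposition}

\begin{proof}
Let $0\le\lambda\le0.9$ and $0<\omega\le\gamma/4$, and put $\pi=(\frac{1-\omega}2,\frac{1-\omega}2,\omega)$. At each step the chain is redrawn from $\pi$ with probability $\rho>0$. Otherwise state $3$ stays fixed, and states $1,2$ are swapped with probability $(1-\lambda)/2$. By \eqref{eq:overlap},
\[
\beta(s)=(1-\rho)^sf(\lambda^s,\omega),\qquad f(\lambda,\omega)\eqdef2\omega(1-\omega)+\tfrac{1-\omega}2(\lambda-\omega)_+ .
\]
Thus $\beta(s)\le4\omega\vee\lambda^s$ and $\tau(\gamma)\le7$. Also $f(\lambda,\omega)\ge\frac\lambda2+\omega\big(\frac32(1-\omega)-\frac\lambda2\big)$. An estimator satisfying \eqref{eq:goal} tests $\beta(1)\le\xi-\eta$ against $\beta(1)>\xi+\eta$, with error probabilities summing to at most $2\delta$. Fix $n$ and let $\rho\to0$.

If $\gamma\ge20\eta$, take $\lambda=2\xi-3\eta$, and compare $\omega\to0$ with $\omega=3\eta$. The limits of $\beta(1)$ are $\xi-3\eta/2$ and at least $\xi+3\eta/2$. The total variation distance between the trajectory laws tends to $3\eta<1/6$, so no such test exists.

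Otherwise $120\delta\le\gamma<20\eta$. Take $\omega=3\delta\le\xi/4$, and compare $\lambda=0$ with $\lambda=0.9$. The limits of $\beta(1)$ are at most $\xi/2$ and at least $0.45$. Both chains produce the trajectory $3,\dots,3$ with probability tending to $3\delta$, so again no such test exists.
\end{proof}

\section{Conclusion}
Average mixing down to the level $\eta\wedge\delta$ governs the cost of estimating the average-mixing time, and no control of the worst case is needed. For a fixed proximity $\xi$, the minimax rate on finite spaces is determined up to constants in the remaining parameters. As $\xi\to0$ the exponent of $\xi$ is sharp, but our bounds differ by a power of $\log(1/\xi)$, whose correct value we leave open. The results concern trajectory length only. The construction of $\hpi$ and of the list of lags uses exhaustive search.

\appendix

\section{Proofs}\label{sec:proofs}
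We use the following known results.
\begin{itemize}
\item \citep{berbee} Let $Z_1,Z_2,\dots$ be stretches of the stationary chain, each starting at least $t$ steps after the previous one ends. They can be coupled with independent $Z_1^*,Z_2^*,\dots$ having the same individual laws, so that $\bbP(Z_i\ne Z_i^*)\le\beta(t)$ for each $i$.
\item \citep{mcdiarmid} If a function $F$ of $N$ independent variables changes by at most $b$ when one variable changes, then $\bbP(F\ge\bbE F+t)\le e^{-2t^2/(Nb^2)}$.
\item \citep{wu} If $F$ is $1$-Lipschitz for the $\ell_1$ norm in independent Poisson variables of total mean $m$, then $\bbP(F>\bbE F+t)\le\exp(-\frac t2\log(1+\frac tm))$. For $t\le m$ this is at most $e^{-t^2/(4m)}$.
\item Bernstein's inequalities \citep{boas,dl}. A bounded function with Fourier transform supported in $[-\Omega,\Omega]$ has $\Vert f'\Vert_\infty\le\Omega\Vert f\Vert_\infty$. A polynomial of degree at most $\ell$ has $|f'(t)|\le\ell\sup_{[a,b]}|f|/\sqrt{(t-a)(b-t)}$ for $a<t<b$.
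\end{itemize}

We also need a concentration bound whose constants depend on $\beta$ alone. The related inequalities of \citet{paulin} and \citet{dg} depend on $\tmix$ or on a small set.

\begin{lemma}\label{lem:decouple}
There is a universal $\theta\in(0,1)$ with the following property. Let $Z=(Z_1,\dots,Z_K)$ be a stationary Markov chain on a countable set, with marginal $\nu$ and coefficients $\beta_Z(j)\le\theta^j$ for $1\le j<K$. Let $Z^*\sim\nu^{\otimes K}$. If $F$ changes by at most $1$ when one coordinate changes, then
\[
\bbP\big(F(Z)\ge\bbE F(Z^*)+K/4\big)\le2e^{-K/20}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the transition operator, let $\kappa=1/200$, and choose $\theta$ with $(4\theta/\kappa)^{\kappa/2}\le1/6$. Call a pair $i<j$ \emph{good} if $R^{j-i}(Z_i,Z_j)\le(1+\kappa)\nu(Z_j)$, and \emph{bad} otherwise. A pair is bad with probability at most $\frac{1+\kappa}\kappa\beta_Z(j-i)\le2\theta^{j-i}/\kappa$. Build a set $I\subset\{1,\dots,K\}$ by starting at $1$ and repeatedly jumping from $i$ to the first $j$ for which $(i,j)$ is good.

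Given $Z_1=z$, let $h_g(z)$ be the probability that $(1,2),\dots,(1,g+1)$ are all bad. Let $R_g(z,z')$ be the probability that, in addition, $(1,g+2)$ is good and $Z_{g+2}=z'$. Fix $I_0=\{1=i_1<\dots<i_r\}$, and let $g_l$ be the number of indices skipped after $i_l$, so that $\sum_lg_l=K-r$. By the Markov property,
\begin{equation}\label{eq:pattern}
\bbP\big(I=I_0,\ Z_{I_0}=(z_1,\dots,z_r)\big)=\nu(z_1)\Big(\prod_{l<r}R_{g_l}(z_l,z_{l+1})\Big)h_{g_r}(z_r).
\end{equation}
We have $R_g(z,z')\le(1+\kappa)\nu(z')$ and $\sum_{z'}R_g(z,z')\le h_g(z)$. For $g\ge1$, the squared Hilbert--Schmidt norm of $R_g$ on $\ell_2(\nu)$ is therefore at most $(1+\kappa)\nu(h_g)\le(4\theta/\kappa)^g$, and $\nu(h_g^2)$ obeys the same bound. Also $0\le R_0\le R$ is a contraction and $h_0=1$. Summing \eqref{eq:pattern} gives $\bbP(I=I_0)\le(4\theta/\kappa)^{(K-r)/2}$. Hence $\bbP(K-|I|>\kappa K)\le2^K6^{-K}$.

There are at most $e^{0.032K}$ sets $I_0$ with $K-r\le\kappa K$. For each of them, the measure \eqref{eq:pattern} is at most $(1+\kappa)^K\nu^{\otimes r}$. If $F(Z)\ge\bbE F(Z^*)+K/4$, then every completion of $Z_{I_0}$ has $F\ge\bbE F(Z^*)+(1/4-\kappa)K$. By McDiarmid's inequality, such values of $Z_{I_0}$ have $\nu^{\otimes r}$-measure at most $e^{-0.12K}$. The total is at most $3^{-K}+e^{(0.032+0.005-0.12)K}\le2e^{-K/20}$.
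\end{proof}

\subsection{Proof of Lemma~\ref{lem:fit}}
Let $\ell=\atmix(\gamma_0)$ and $G(x)=\sum_{t=0}^{\ell-1}\tv{P^t(x,\cdot)-\pi}$. Then $G\le\ell\wedge2\tmix$. For $1\le t<\ell$ we have $\beta(t)>\gamma_0$, and thus $\beta(t)\le2^{-\lfloor t/\tau\rfloor}$. This gives $\pi(G)\le2\tau$. Choose a finite set $A$ with $\pi(A^c)\le c_0\eta$ and $(\sum_A\sqrt\pi)^2\le2D$. The two bounds on $G$ and the Cauchy--Schwarz inequality give $(\sum_A\sqrt{\pi G})^2\le4\calV$.

Write $N_0=\lfloor N/2K\rfloor\ge N/4K$, and suppose first that the $K$ odd blocks are independent. Cut each into pieces of $\lceil\ell/S\rceil$ observations, the last piece possibly shorter. Apply Berbee's lemma to the odd pieces and, separately, to the even pieces. This yields independent $\mu_1^*,\dots,\mu_K^*$ with mean $\pi$ and $\bbE\tv{\mu_i-\mu_i^*}\le\gamma_0$. Within a piece, the covariance of $\one_B$ at lag $t$ is at most $\sum_{x\in B}\pi(x)\tv{P^{tS}(x,\cdot)-\pi}$, and $tS<\ell$. The distance to stationarity is non-increasing in time, so
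\[
\Var\mu_i^*(B)\le\frac4{N_0}\sum_{x\in B}\pi(x)\Big(1+\frac{G(x)}S\Big).
\]
Consequently, for every $B$ and for independent random signs $\sigma_i$,
\begin{align*}
\bbE|\mu_1(B)-\pi(B)|&\le\gamma_0+2\sqrt{(1+2\tau/S)/N_0},\\
\frac1K\,\bbE\Big\Vert\sum_i\sigma_i(\mu_i-\pi)\Big\Vert_1&\le2\gamma_0+2c_0\eta+\frac{2\big(\sqrt{2D}+2\sqrt{\calV/S}\big)}{\sqrt{KN_0}}.
\end{align*}
Both right-hand sides are at most $\alpha/12$ when $c_0/c_1$ is small and $C$ is large. Define
\[
F\eqdef\sup_{B\text{ finite}}\sum_{i=1}^K\min\big\{1,\ |\mu_i(B)-\pi(B)|/\alpha\big\}.
\]
Symmetrization and the contraction principle \citep[Chapter~4]{lt} give
\[
\bbE F\le\frac K\alpha\sup_B\bbE|\mu_1(B)-\pi(B)|+\frac2\alpha\,\bbE\Big\Vert\sum_i\sigma_i(\mu_i-\pi)\Big\Vert_1\le\frac K4 .
\]

The actual odd blocks form a stationary Markov chain $Z$. As $N_0S/\tau$ exceeds a large constant, $\beta_Z(j)\le\beta(jN_0S)\le\theta^j\vee\gamma_0=\theta^j$ for $j<K$. By Lemma~\ref{lem:decouple}, $F<K/2$ with probability at least $1-2e^{-K/20}$. On this event the sequence $\alpha$-fits $\pi$.\qed

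\subsection{Proof of Lemma~\ref{lem:poisson}}
If $a\le1/k$, take $g_{a,k}=0$. Suppose $a>1/k$ and let $r=\sqrt{2a}$. Let $V$ have density proportional to $(\sin(v/4)/v)^4$. Then $\bbE|V|<\infty$, and the characteristic function of $V$ vanishes outside $[-1,1]$. The function
\[
h(t)\eqdef\bbP\big(|t+V/\sqrt k|\le r\big)
\]
is even, takes values in $[0,1]$, and has Fourier transform supported in $[-\sqrt k,\sqrt k]$. By Bernstein's inequality, the even function $H\eqdef\sum_{j\ge0}(-1/2)^jh^{(2j)}/j!$ satisfies $|H|\le e^{k/2}$. Its Fourier transform is $e^{\omega^2/2}\widehat h(\omega)$, so $\bbE H(t+W)=h(t)$ for a standard Gaussian $W$.

For $N\sim\Poi(\lambda)$, the noncentral chi-square variable $(\sqrt{2\lambda}+W)^2$ has the law of $\chi^2_{2N+1}$. Hence $b(j)\eqdef\bbE H(\chi_{2j+1})$ satisfies $|b|\le e^{k/2}$ and $\bbE b(N)=h(\sqrt{2\lambda})$. Put $g_{a,k}(j)=\sum_{i<j}b(i)$. Since $\frac{d}{d\lambda}\bbE g_{a,k}(N)=\bbE b(N)$,
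\[
\bbE g_{a,k}(N)-\lambda\wedge a=\int_0^{\sqrt{2\lambda}}\big(h(t)-\one\{t\le r\}\big)\,t\,dt .
\]
This is at most $\lambda$ in absolute value. Moreover, the symmetric difference of $[-r,r]$ and its shift by $v$ has length $2\min\{|v|,2r\}$ and lies in $[-r-|v|,r+|v|]$. The integral of $t$ over its part in $[0,\sqrt{2\lambda}]$ is thus at most $6|v|\min\{\sqrt{2\lambda},r\}$. Averaging over $v=V/\sqrt k$ bounds the bias by $C\sqrt{(\lambda\wedge a)/k}$. As $\sqrt{a/k}\le a$, the two bounds prove the claim.\qed

\subsection{Proof of Theorem~\ref{thm:beta}}
For finite measures $v,v'$ and $t>0$,
\begin{equation}\label{eq:trim}
\sum_a\min\big\{v(a),\sqrt{v(a)/t}\big\}\le u+\sqrt{\calH_u(v)/t},\qquad
\calH_{u+3\Vert v-v'\Vert_1}(v')\le2\calH_u(v).
\end{equation}
The first inequality follows from the definition. For the second, remove $\{v'>2v\}$ from $A$, and note that this set has $v'$-mass at most $2\Vert v-v'\Vert_1$.

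Let $\calE_1\in\calF$ be the event that $X_1,\dots,X_{n_0}$ $\alpha$-fits $\pi$. Let $\calE_2$ be the event that the $N=\lceil n_0/S\rceil$ observations $X_{2n_0+1+iS}$, $0\le i<N$, do so. By Lemma~\ref{lem:fit}, $\calE\eqdef\calE_1\cap\calE_2$ has the stated probability.

\emph{The selected $m$ is large.} Work on $\calE$. Let $m\le N/32$ and let $B$ be the set in \eqref{eq:admissible}. Since $S_s$ divides $S$, inequality \eqref{eq:cover} gives
\[
\frac N8\big(\hpi(B)-4\alpha\big)\le\sum_{x\in B}N_x^{(s)}\le\frac N{16}\hpi(B).
\]
So \eqref{eq:admissible} holds, and the selected $m$ is at least $m_0\eqdef n_0/(64S)$.

\emph{Independent stacks.} Condition on $\calF$ and assume $\calE_1$. The rest of the trajectory can be generated as follows \citep{billingsley}. Each state $x$ has its own infinite stack of independent $S_s$-step paths from $x$, and each counted visit to $x$ uses the next path of that stack. Draw the variables $M_x$ in advance for every power of two $m\ge m_0$, and fix one such $m$. Using the first $M_x$ paths of the stack, we define $Z_{xy}$ and $O_x$ for all $x$, whether or not $M_x\le N_x^{(s)}$. The $Z_{xy}$ are independent Poisson variables with means $m\hpi(x)P^s(x,y)$.

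Let $\widehat v(x,y)=\hpi(x)\big(P^s(x,y)\wedge\hpi(y)\big)$. Then $\Vert\widehat v-v^{(s)}\Vert_1\le2\Vert\hpi-\pi\Vert_1\le12\alpha$. By \eqref{eq:trim}, $\widehat D\le2D$ and $\calH_{37\alpha}(\widehat v)\le2J^{(s)}$. Put
\[
W_m\eqdef\sum_x\Big|O_x-\sum_y\widehat v(x,y)\Big|+\sum_x\min\Big\{\hpi(x),\Big|\frac{M_x}m-\hpi(x)\Big|\Big\}.
\]
If $M_x>N_x^{(s)}$, then $N_x^{(s)}<2m\hpi(x)$ or $M_x>2m\hpi(x)$. The states of the second kind have $\hpi$-mass at most the second sum in $W_m$. Hence, on $\calE$ and for the selected $m$, \eqref{eq:overlap} gives
\begin{equation}\label{eq:errW}
|\hbeta_L(s)-\beta(s)|\le W_m+8\alpha+12\alpha .
\end{equation}

\emph{Bounding $W_m$.} Write $u=\alpha^2m$. By hypothesis $u\ge C'\Psi(J^{(s)},D+L)$, where $C'$ is as large as we wish. The lower bound on $\Psi$ gives
\[
e^{2k}=\frac u{\widehat D+L}\ge\frac{C'}2\Big(1+\frac{J^{(s)}}{D+L}\Big)^{1/2}.
\]
Therefore $uk\ge J^{(s)}$ and $e^k\widehat D\le u$. Before it is projected on $[0,\hpi(x)]$, the statistic of row $x$ has variance at most $e^k\hpi(x)/m$. The projection does not increase its error, and caps it at $\hpi(x)$. By Lemma~\ref{lem:poisson} and \eqref{eq:trim},
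\[
\bbE W_m\le C\sum_{x,y}\min\Big\{\widehat v,\sqrt{\frac{\widehat v}{mk}}\Big\}+2\sum_x\min\Big\{\hpi,\sqrt{\frac{e^k\hpi}m}\Big\}\le C_0\alpha,
\]
where $C_0$ does not depend on $c_1$. Changing one $Z_{xy}$ by $1$ changes $W_m$ by at most $2e^{k/2}/m$. Poisson concentration gives
\[
\bbP\big(W_m>(C_0+1)\alpha\mid\calF\big)\le\exp\big(-ue^{-k}/16\big)\le\exp\big(-\sqrt{uL}/16\big).
\]
Since $u\ge C'L$, the sum of these probabilities over all powers of two $m\ge m_0$ is at most $e^{-L}$. We conclude by \eqref{eq:errW}, taking $c_1\le1/(4C_0+84)$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}
Here $D\le d$, $\calV\le\tau d$, and $J^{(s)}\le d^2$ for all $s$. By the amplification step in the proof of Theorem~\ref{thm:main}, it suffices to construct one run of length $4n_0$ that fails with probability at most $20e^{-K/20}$. Set
\[
M\eqdef\lceil d^2e^K\rceil,\qquad\mathsf M\eqdef(7M^2)^{d^2},\qquad L\eqdef K+\log(2+2\log_2\mathsf M)\le C(K+d).
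\]
Let $S$ be the largest power of two with $n_0\ge C'\eta^{-2}S\,\Psi(d^2,d+L)$, for a large universal $C'$. We have $\Psi(d^2,d+L)\le C\Psi(d^2,\log(1/\delta))$. This follows from homogeneity if $\log(1/\delta)\ge d$, and otherwise both sides are of order $d^2/\log d$. The hypothesis on $n$ therefore gives $S\ge t_+$, and Theorem~\ref{thm:beta} applies to all $s\le S$.

Call a lag $s$ \emph{central} if $\beta(s)\le\xi+\eta/4$, and either $s=1$ or $\beta(s-1)>\xi-\eta/4$.

\begin{lemma}\label{lem:list}
From $X_1,\dots,X_{2n_0+1}$ one can compute a list of at most $\mathsf M$ lags in $[1,S]$ that contains a central lag with probability at least $1-7e^{-K/20}$.
\end{lemma}

\begin{proof}
Let $U$ be the set of states absent from $X_1,\dots,X_{n_0}$. Let $N_{xy}$ count the transitions from $x$ to $y$ among the first $2n_0$, and let $N_x=\sum_yN_{xy}$. Consider all arrays $(j_{xy})_{x\notin U,\,y\in\calX}$ of nonnegative integers with nonzero rows and $|j_{xy}-M\sqrt{N_{xy}}|\le3M^2$. There are at most $\mathsf M$ of them. Each defines a kernel $\widetilde P$, with $\widetilde P(x,y)\propto j_{xy}^2$ for $x\notin U$ and with the states of $U$ absorbing. For each one we list the first $s\le S$, if any, such that
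\[
\widetilde\beta(s)\eqdef\sum_x\hpi(x)\Vert\widetilde P^s(x,\cdot)-\hpi\Vert_{\mathsf{TV}}\le\xi .
\]
As $S\ge t_+$, it suffices to find one array with $|\widetilde\beta(s)-\beta(s)|\le\eta/4$ for all $s\le S$. We use four events.
\begin{enumerate}
\item[(a)] \emph{$N_x\ge n_0\pi(x)/M$ for all $x\notin U$.} Return times to $x$ have mean $1/\pi(x)$. By Markov's inequality, the $\lfloor n_0\pi(x)/M\rfloor$ returns following the first visit take more than $n_0$ steps with probability at most $1/M$. So (a) fails with probability at most $d/M\le e^{-K}$.
\item[(b)] \emph{$(N_{xy}-N_xP(x,y))^2\le2Mn_0\pi(x)P(x,y)$ for all $x,y$.} The difference is a martingale with variance at most $2n_0\pi(x)P(x,y)$. So (b) fails with probability at most $d^2/M\le e^{-K}$.
\item[(c)] \emph{$\pi(f_U)\le2\alpha$, where $f_B(x)\eqdef\bbP(X_t\in B\text{ for some }t\le S\mid X_1=x)$.} Let $Y_i=X_{1+iS}$ and $N=\lfloor n_0/S\rfloor$. For fixed $B$, the process $\exp(\sum_{i<j}f_B(Y_i))\one\{X_1,\dots,X_{jS}\notin B\}$ is a supermartingale, since $e^f(1-f)\le1$. A union bound over $B$ gives $\sum_{i<N}f_U(Y_i)\le d+K$, except with probability $e^{-K}$. By Lemma~\ref{lem:fit} and \eqref{eq:cover}, except with a further probability $2e^{-K/20}$, we get $\pi(f_U)\le\alpha+8(d+K)/N\le2\alpha$.
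\item[(d)] \emph{$\tv{\hpi-\pi}\le3\alpha$.} This fails with probability at most $2e^{-K/20}$.
\end{enumerate}
Assume all four. By (a) and (b), $|\sqrt{N_{xy}}-\sqrt{N_xP(x,y)}|\le\sqrt2M$ for $x\notin U$. So $j_{xy}=\lceil M\sqrt{N_xP(x,y)}\rceil$ is one of our arrays. Write $p_y=P(x,y)$ and $q_y=j_{xy}^2/(M^2N_x)\ge p_y$. Using $\log z\le z-1$ for the normalizing constant, and then $\log(1+z)\ge z-z^2/2$ for $z\ge0$, we obtain
\[
\KL\big(P(x,\cdot)\Vert\widetilde P(x,\cdot)\big)\le\sum_y\Big(p_y\log\frac{p_y}{q_y}+q_y-p_y\Big)\le2\sum_y(\sqrt{q_y}-\sqrt{p_y})^2\le\frac{2d}{Mn_0\pi(x)}.
\]
Let $P'$ have the rows of $P$ on $U$ and those of $\widetilde P$ elsewhere. Start $S$-step paths from $\pi$. Their laws under $P$ and $P'$ have divergence at most $2Sd^2/(Mn_0)\le2\alpha^2$, and thus distance at most $\alpha$ by Pinsker's inequality. Paths under $P'$ and $\widetilde P$ can be coupled until they hit $U$, so by (c) their laws are within $3\alpha$. Together with (d), this gives $|\widetilde\beta(s)-\beta(s)|\le4\alpha+6\alpha\le\eta/4$ for all $s\le S$.
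\end{proof}

We bisect over the list. Let $s$ be the median of the remaining lags. If $\hbeta_L(s)>\xi+\eta/2$, discard the lags up to $s$. Otherwise, if $s>1$ and $\hbeta_L(s-1)\le\xi-\eta/2$, discard the lags from $s$ on. In the remaining case return $s$. Return $1$ if the list becomes empty.

Suppose that the list contains a central lag, and let $s^*$ be the smallest one. The path of an exact binary search for $s^*$ is $\calF$-measurable and has at most $1+\log_2\mathsf M$ nodes. By Theorem~\ref{thm:beta} and the choice of $L$, both estimates at every node of this path have error at most $\eta/4$, except with probability $4e^{-K/20}+e^{-K}$. In that case $s^*$ is never discarded, because $\beta$ is non-increasing. So the procedure follows this path and stops on it. Its output $s$ has $\beta(s)\le\xi+3\eta/4$, and either $s=1$ or $\beta(s-1)>\xi-3\eta/4$. It therefore lies in the target interval. The run fails with probability at most $12e^{-K/20}$.\qed

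\subsection{Proof of Theorem~\ref{thm:lower}}
Splitting a state into equally likely copies changes neither $\beta$, nor $\tmix$, nor the information in the trajectory. So we may use fewer than $d$ states. Let $L=\log(1/\delta)$. For any lag $s$, an estimator satisfying \eqref{eq:goal} tests $\beta(s)\le\xi-\eta$ against $\beta(s)>\xi+\eta$ by checking whether $\widehat t\le s$, and both error probabilities are at most $\delta$.

\paragraph{The chains.}
For large universal constants $C_1,C_2$, set
\[
w=4\lceil C_1\log(2/\xi)\rceil,\quad s=\lfloor T/C_2\rfloor,\quad\rho=\frac{5w}{4s}\le1,\quad p=\frac8w\le\frac12,\quad\omega=\frac1{200}.
\]
Let $r\ge8$ be the largest multiple of $4$ with $3r(w+1)\le d$. The \emph{labels} are the elements of three disjoint sets $A,B,E$ of size $r$. Given a positive matrix $V$ on $A\times B$, let $\Gamma$ be $V$ with its rows normalized, and let $\overline\Gamma$ be the average row of $\Gamma$. Let $\nu$ equal $\omega/r$ on $A$, $\omega\overline\Gamma$ on $B$ and $(1-2\omega)/r$ on $E$. Let $\Pi$ have all rows equal to $\nu$. Define two matrices, vanishing outside the indicated blocks, by
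\[
\Delta(x,y)=\omega\big(\Gamma(x,y)-\overline\Gamma(y)\big)\ \text{ on }A\times B,\qquad
\Delta'(x,y)=(1-2\omega)\big(\one\{x=y\}-\tfrac1r\big)\ \text{ on }E\times E .
\]
For $\zeta\in[0,1]$, the matrix $R=\Pi+\Delta+\zeta\Delta'$ is stochastic and preserves $\nu$. For $j\ge1$ it satisfies $R^j=\Pi+\one\{j=1\}\Delta+(\zeta\Delta')^j$.

A state consists of a counter $z\in\{0,\dots,w\}$ and a label. Each step is a \emph{tick} with probability $\rho$, and otherwise nothing moves. A tick is a \emph{mark} with probability $p$. At a mark, the counter is set to $0$ and the label moves according to $R$. At any other tick the counter becomes $(z+1)\wedge w$, and the label is redrawn from $\nu$ if the new counter is $w$.

The chain is ergodic with stationary law $\bar\pi\otimes\nu$, where $\bar\pi(z)=p(1-p)^z$ for $z<w$ and $\bar\pi(w)=(1-p)^w$. In $s$ steps, the number of ticks lies in $[w,3w/2]$ except with a probability $\varsigma\le2e^{-cw}$. With probability at least $c$ it lies in this range and there is no mark. In that case the final counter is $w$ and the final label has law $\nu$, whatever the start. This minorization gives $\tmix\le C_2s\le T$.

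\paragraph{The coefficient $\beta(s)$.}
Let $\overline P$ be the kernel of the counter. Let $q_j(z,z')$ be the probability that it moves from $z$ to $z'$ in $s$ steps with exactly $j$ marks and no redraw. Put $a(z,z')=\overline P^s(z,z')-\bar\pi(z')-q_0(z,z')$. After $w$ ticks the counter has exactly the law $\bar\pi$, and $w$ unmarked ticks force a redraw. Hence $\sum_{z'}q_0\le\varsigma$ and $\sum_{z'}|a|\le3\varsigma$. The $(z,z')$ block of $P^s$ is $\overline P^s(z,z')\Pi+\sum_{j\ge0}q_j(R^j-\Pi)$, so
\[
2\beta(s)=\sum_{z,z',x,y}\bar\pi(z)\nu(x)\Big|a\nu(y)+q_0\one\{x=y\}+q_1\Delta(x,y)+\sum_{j\ge1}q_j(\zeta\Delta')^j(x,y)\Big|.
\]
Let $g(\zeta)$ be the value of $\beta(s)$ when $V\equiv1$, and define
\begin{gather*}
\phi(t)=\frac{\omega^2}2\sum_{z,z'}\bar\pi(z)\big(|a+q_1(t-1)|-|a|\big),\qquad\Phi(V)=\frac1{r^2}\sum_{x,y}\phi(V_{xy}),\\
\err(V)=\frac1r\sum_x\Big|\frac1r\sum_yV_{xy}-1\Big|+\frac1r\sum_y\Big|\frac1r\sum_xV_{xy}-1\Big|.
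\end{gather*}
Both $\frac1r\sum_{x,y}|\Gamma(x,y)-V_{xy}/r|$ and $\sum_y|\overline\Gamma(y)-1/r|$ are at most $\err(V)$. In the formula for $\beta(s)$, replace $\overline\Gamma$ by $1/r$ and then $\Gamma$ by $V/r$. Each replaced term carries a factor $\omega$, and we get
\begin{equation}\label{eq:betaV}
|\beta(s)-g(\zeta)-\Phi(V)|\le\err(V).
\end{equation}

The function $g$ is continuous and $g(0)\le2\varsigma\le\xi/8$. For $\zeta=1$, consider the event that the first and last labels are the same element of $E$. It has probability at most $1/r$ under the product law. Under the chain, the expected number of marks is $10$, and each moves a label of $E$ with probability $2\omega$. The counter is at $w$ at some time with probability at most $\bar\pi(w)+s\rho(1-p)\bar\pi(w-1)\le11e^{-8}$. Therefore $g(1)\ge1-22\omega-11e^{-8}-1/8\ge3/4$.

The function $\phi$ is convex and $1$-Lipschitz, with $\phi(1)=0$. Consider the pair $(z,z')=(0,3w/4)$. If there are $j\in[w,3w/2]$ ticks, a single mark at tick $j-3w/4$ takes the counter from $z$ to $z'$ with no redraw. So $q_1(z,z')\ge c/w$. The corresponding term of $\phi$ has a kink at $t_0=1-a(z,z')/q_1(z,z')$, and $|t_0-1|\le Cw\varsigma\le\xi/16$ when $C_1$ is large. Since $\bar\pi(0)=8/w$ and the other terms are convex,
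\begin{equation}\label{eq:kink}
\phi(t_0+h)+\phi(t_0-h)-2\phi(t_0)\ge40\eta\qquad\text{for }h\eqdef C_3w^2\eta,
\end{equation}
with a large universal $C_3$. As $w\le C\log(1/\eta)$ and $\eta\le c$, we have $\eta\le h\le1/4$.

Split $A$ and $B$ into halves, and call $(x,y)$ \emph{active} if $x$ and $y$ lie in corresponding halves. Let $V^0$ equal $t_0$ on the active cells and $2-t_0$ on the others. Then $\err(V^0)=0$ and $|\Phi(V^0)|\le\xi/16$. By continuity we can fix $\zeta$ so that
\begin{equation}\label{eq:tune}
g(\zeta)+\Phi(V^0)=\xi-3\eta/2 .
\end{equation}

\paragraph{Two points.}
Obtain $V^1$ from $V^0$ by adding $\pm h$ to the active cells in a checkerboard pattern. Then $\err(V^1)=0$, and by \eqref{eq:betaV}--\eqref{eq:tune} the estimator distinguishes the two chains. They have the same stationary law, and their trajectory laws have divergence at most $Cn\rho h^2$. By the Bretagnolle--Huber inequality \citep[Lemma~2.6]{tsybakov}, $2\delta\ge\frac12e^{-Cn\rho h^2}$. Hence $n\ge cTL/(w^5\eta^2)$.

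Let $\Lambda=r^2/L$, and let $C_4$ be a large universal constant. If $\Lambda\le C_4w^{40}$, then $\Psi(d^2,L)\le d^2+L\le Cw^{42}L$ and the theorem follows. From now on, $\Lambda>C_4w^{40}$.

\paragraph{Priors with matching moments.}
Set
\[
\ell=\lceil\log_2(8\Lambda)\rceil,\quad b=\frac{800\,\ell h^2}\eta,\quad b_-=b\wedge\frac12,\quad b_+=\frac{b^2}{b_-},\quad I=[t_0-b_-,t_0+b_+]\subset(0,\infty).
\]
Note that $b_+=\max\{b,2b^2\}$ and $2h\le b_-\le b_+$. Also $\ell^2w^8\le CC_4^{-1/5}\Lambda^{1/4}$. Thus, for a constant $c'$ that is as small as we wish,
\begin{equation}\label{eq:range}
b_+\le C\ell^2w^8\eta\le c'\eta\Lambda^{1/4}\le c'\eta\sqrt r .
\end{equation}
Let $I'=\{t\in I:|t-t_0|\ge h\}$, and let $f$ be a polynomial of degree at most $\ell$. By Bernstein's inequality, $|f'|\le(2\ell/b)\sup_I|f|$ on $[t_0-h,t_0+h]$. Since $2\ell h/b\le1/2$, it follows that $\sup_I|f|\le2\sup_{I'}|f|$, and then
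\[
h\,|f(t_0+h)-f(t_0-h)|\le\frac{8\ell h^2}b\sup_{I'}|f|=\frac\eta{100}\sup_{I'}|f| .
\]
By the Hahn--Banach and Riesz theorems, the functional $f\mapsto h(f(t_0+h)-f(t_0-h))$ is represented on these polynomials by a signed measure on $I'$ of norm at most $\eta/100$. Dividing this measure by $t-t_0$ gives $\sigma=\sigma_+-\sigma_-$ of norm at most $1$, with
\[
\int|t-t_0|\,d|\sigma|\le\frac\eta{100},\qquad\int(t-t_0)^j\,d\sigma=h^j+(-h)^j\quad(1\le j\le\ell).
\]
Let $\mu_0$ be $\sigma_+/4$, and let $\mu_1$ be $\sigma_-/4$ plus atoms of mass $1/4$ at $t_0\pm h$. Complete each to a probability measure by an atom at $t_0$. Their first $\ell$ moments agree, and their common mean is within $\eta/400$ of $t_0$.

Under prior $i$, the active entries of $V$ are independent with law $\mu_i$, and the other entries equal $2-t_0$. By \eqref{eq:kink} and \eqref{eq:range},
\[
\bbE_0\Phi(V)\le\Phi(V^0)+\frac\eta{800},\qquad\bbE_1\Phi(V)\ge\Phi(V^0)+4\eta,\qquad\bbE_i\err(V)\le\frac\eta{400}+\frac{2b_+}{\sqrt r}\le\frac\eta{10}.
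\]
One entry changes $\Phi\pm\err$ by at most $6b_+/r^2$. By McDiarmid's inequality and \eqref{eq:range}, a one-sided deviation of $\eta/4$ has probability at most $\exp(-\eta^2r^2/(144b_+^2))\le\delta^2$. By \eqref{eq:betaV} and \eqref{eq:tune}, we have $\beta(s)\le\xi-\eta$ under prior $0$ and $\beta(s)>\xi+\eta$ under prior $1$, each with probability at least $1-\delta^2$.

\paragraph{Indistinguishability.}
Let $m=\ell/(32eb^2)$. Given $V$, draw independent counts $N_{xy}\sim\Poi(mV_{xy})$. Write $\mathsf p_\lambda$ for the Poisson mass function, and put $\lambda_0=m(t_0+b_+)$. We have
\[
\sum_{j\ge0}\frac{\mathsf p_\lambda(j)\mathsf p_{\lambda'}(j)}{\mathsf p_{\lambda_0}(j)}=\exp\Big(\frac{(\lambda-\lambda_0)(\lambda'-\lambda_0)}{\lambda_0}\Big).
\]
For $\lambda\in mI$ we also have $(\lambda-\lambda_0)^2/\lambda_0\le4mb_+^2/(t_0+b_+)\le8mb^2=\ell/(4e)$. Expand the exponential, cancel the matching moments, and apply the Cauchy--Schwarz inequality. The two laws of an active count then have squared $\ell_1$ distance at most $4\sum_{j>\ell}(\ell/4e)^j/j!\le4\cdot4^{-\ell}$, so their total variation distance is at most $2^{-\ell}$. Note that $(1-2^{-\ell})^{r^2/2}\ge e^{-r^22^{-\ell}}\ge\delta^{1/8}$. Taking the normalized minimum of the two laws in each cell, we obtain a product probability measure $\mathbb Q$ such that both laws of $(N_{xy})$ dominate $\delta^{1/8}\mathbb Q$. Under $\mathbb Q$, the inactive counts keep their Poisson laws.

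We simulate a trajectory from the counts. For each $x\in A$, form a randomly ordered stack containing $N_{xy}$ copies of each $y\in B$. Given $V$, this is an initial segment, of Poisson length, of an iid sequence with law $\Gamma(x,\cdot)$. The chain depends on $V$ only when it draws a label in $B$. At a mark with current label $x\in A$, take that label from stack $x$. In all other cases take it from a uniformly chosen stack, which gives a draw from $\overline\Gamma$. If a stack runs out, abort. Otherwise apply the test to the simulated trajectory. With infinite stacks the simulation would be exact. So under either prior, the probability of finishing with the wrong answer is at most $\delta+\delta^2$. Hence
\begin{equation}\label{eq:abort}
\mathbb Q(\text{no abort})\le2(\delta+\delta^2)\delta^{-1/8}<1/2 .
\end{equation}

Suppose that $n\rho\le mr^2/128$. There is at most one request per tick, plus one for $X_1$. The requested stacks are independent and uniform, and do not depend on the counts. Indeed, a label in $A$ is uniform and is used for at most one request, and a label in $B$ has no effect on later labels. We have $m\ge c/(\ell w^8\eta^2)$, so $mr\ge\sqrt r$ by \eqref{eq:range}. By Markov's inequality there are at most $mr^2/16$ requests with probability at least $3/4$. In that case each stack receives at most $mr/8$ of them, except with probability $re^{-cmr}$. Under $\mathbb Q$, the inactive cells alone give each stack a Poisson number of items with mean at least $mr/4$. So all stacks have at least $mr/8$ items, except with probability $re^{-cmr}$. For $C_4$ large, $2re^{-c\sqrt r}\le1/4$, which contradicts \eqref{eq:abort}. Therefore
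\[
n>\frac{mr^2}{128\rho}\ge\frac{cT}{w^9\eta^2}\cdot\frac{r^2}\ell\ge\frac{cT}{w^9\eta^2}\,\Psi(r^2,L)\ge\frac{cT}{w^{11}\eta^2}\,\Psi(d^2,L),
\]
where the last step uses $d\le Cwr$ and the homogeneity of $\Psi$.\qed

\end{document}
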